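# A short proof of the rank two classification of Nichols algebras in twisted Yetter–Drinfeld categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Li classified the finite-dimensional Nichols algebras of pairs of simple twisted Yetter–Drinfeld modules over finite non-abelian groups, by a long computer-assisted argument. We give a short proof by hand. The main tool is the ribbon twist, which is a scalar on each adjoint object and also detects the cohomology class of the associator.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. For a group $G$ and a normalized 3-cocycle $\Phi$, let $\mathcal C(G,\Phi)$ be the category of finite-dimensional twisted Yetter–Drinfeld modules. Its simple objects are the $M(x,\rho)$, where $\rho$ is an irreducible projective representation of the centralizer of $x$. The *twist* of $M(x,\rho)$ is the scalar $\theta=\rho(x)$. We write $c$ for the braiding and $c^2$ for the double braiding.

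A *pair* $(V,W)$ consists of two simple objects whose supports generate $G$, with $c^2\ne\mathrm{id}$ on $V\otimes W$. Objects and pairs are *ordinary* if $\Phi=1$. Put
$$\Gamma_n=\langle g,h,\varepsilon\mid hg=\varepsilon gh,\ g\varepsilon=\varepsilon^{-1}g,\ h\varepsilon=\varepsilon h,\ \varepsilon^n=1\rangle,$$
$$T=\langle z\rangle\times\langle x_1,x_2\mid x_1x_2x_1=x_2x_1x_2,\ x_1^3=x_2^3\rangle .$$
In $\Gamma_n$ let $h'=ghg^{-1}=\varepsilon^{-1}h$. In $\Gamma_3$ let $z$ be the central element $\varepsilon h$. In $T$ let $x_3=x_2x_1x_2^{-1}$ and $x_4=x_1x_2x_1^{-1}$.

Heckenberger and Vendramin found the following ordinary pairs. The representations are characters, except that $\dim\sigma=2$ in row 3.

| | group | $V,\ W$ | conditions | type | $\dim\mathcal B(V\oplus W)$ |
|---|---|---|---|---|---|
|1|$\Gamma_3$|$M(g,\rho),\ M(\varepsilon z,\sigma)$|$\rho(g)=\sigma(\varepsilon z)=-1$, $\rho(z)^2\sigma(\varepsilon g^2)=1$, $\sigma(\varepsilon)\ne1$|$B_2$|$10368$|
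|2|$\Gamma_3$|$M(g,\rho),\ M(\varepsilon z,\sigma)$|as in row 1, but $\sigma(\varepsilon)=1$|$B_2$|$2304$|
|3|$\Gamma_3$|$M(g,\rho),\ M(z,\sigma)$|$\rho(g)=\sigma(z)=-1$, $\rho(z)^2\sigma(g^2)=1$|$B_2$|$2304$|
|4|$\Gamma_3$|$M(g,\rho),\ M(z,\sigma)$|$\rho(g)=-1$, $\mu^2-\mu+1=0$, $\mu\sigma(z)=1$, where $\mu=\rho(z)\sigma(g)$|$B_2$|$10368$|
|5|$\Gamma_4$|$M(h,\rho),\ M(g,\sigma)$|$\rho(h)=\sigma(g)=\rho(\varepsilon)^2=-1$, $\rho(\varepsilon)=\rho(g^2)\sigma(hh')$|$B_2$|$2^{18}$|
|6|$T$|$M(z,\rho),\ M(x_1,\sigma)$|$\sigma(x_1)=-1$, $\sigma(x_2x_3)=1$, $\mu^2-\mu+1=0$, $\mu\rho(z)=1$, where $\mu=\rho(x_1)\sigma(z)$|$G_2$|$6^3\,72^3$|

Lifts and changes of gauge are recalled in §2.

**Theorem 1** (Li [L, Theorem A]). *Let $G$ be finite and non-abelian, and let $(V,W)$ be a pair in $\mathcal C(G,\Phi)$. Then $\mathcal B(V\oplus W)$ is finite-dimensional if and only if, after possibly interchanging $V$ and $W$, one of the following holds.*

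**(a)** *There is an epimorphism $\pi:\Gamma_2\to G$ with $\operatorname{supp}V=\pi\{h,\varepsilon h\}$ and $\operatorname{supp}W=\pi\{g,\varepsilon g\}$. Moreover $c^4=\mathrm{id}$ on $V\otimes W$, $\theta_V=-1$, and*
$$\text{(a1)}\quad\theta_W=-1\qquad\text{or}\qquad\text{(a2)}\quad\theta_W^2=\Theta=-1 .$$
*Here $\Theta=\theta_W^2/Q_W$, and $Q_W$ is the scalar by which $c^2$ acts on the line $W_{\varepsilon g}\otimes W_g$.*

**(b)** *The pair lifts along an epimorphism $\pi$ from $\Gamma_3$, $\Gamma_4$ or $T$, the cocycle $\pi^*\Phi$ is a coboundary, and a change of gauge turns the lift into a pair in the table.*

*In all eight cases the Cartan graph is standard. In (a1) the type is $A_2$ and the dimension is $64d^3$, where $d\in\{1,2,4\}$ is the order of $[\pi^*\Phi]$. In (a2) the type is $G_2$ and the dimension is $2^{21}$. In (b) both are given by the table.*

Li writes the eight cases in coordinates. We check in §8 that his conditions are exactly these.

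### 1.2. Previous work and what is new

The case $\Phi=1$ is due to Heckenberger–Schneider [HS2] and Heckenberger–Vendramin [HV1, HV2, HV3]. For general $\Phi$, the only proof I know of is Li's [L].

Li obtains the possible supports by observing that the long case analysis of [HV1, §5] survives twisting. He then computes adjoint objects in bases, group by group. His proof uses cocycle identities and bar-complex boundaries certified in GAP, a tabulated cocycle on $Q_8$, and a machine computation of four reflections.

We keep his plan of lifting to $\Gamma_n$ or $T$ and showing that the cocycle becomes trivial there, except on $\Gamma_2$. The following steps are new.

1. The supports are classified directly in about a page, by using two adjacent objects of the Cartan graph (§3).
2. The class of the cocycle is read off from a power of the braiding, without any formula for the cocycle (§4).
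3. One operator identity replaces the separate computations for $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$ (§5).
4. A sign argument replaces the machine computation for $T$ (Proposition 6 and §6).

As a by-product, the three integers in Li's dimension formula $64N_VN_{X_1}N_W$ all equal $d$. So the dimension in type $A_2$ is $64$, $512$ or $4096$.

Lemma 2 is from [HV1], and the cohomology groups of $\Gamma_3,\Gamma_4,T$ were found in [L]. We reprove both. The full twist has been used before to study relations of Nichols algebras, for example in [F].

### 1.3. Quoted results

No lemma of [L] is used. Besides standard facts on group cohomology [B] and diagonal braidings [H], we quote general reflection theory and the untwisted classification. Li's proof relies on these too.

Write $X_k=(\operatorname{ad}V)^k(W)$ and $Y_k=(\operatorname{ad}W)^k(V)$. The braiding gives $X_1\cong Y_1$. The next two statements extend [AHS, HS1] to the twisted setting. See [LL1, LL2] and [L0, Lemma 3.8, Theorem 4.6, 5.9–5.12].

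**(R1)** Suppose $X_m\ne0=X_{m+1}$. The reflection $(V^*,X_m)$ consists of simple objects, and its Nichols algebra has the same dimension as $\mathcal B(V\oplus W)$. The object $(\operatorname{ad}V^*)^k(X_m)$ is isomorphic to $X_{m-k}$ for $k\le m$, and is zero for $k>m$. The same holds with $V,W$ interchanged.

**(R2)** If $\dim\mathcal B(V\oplus W)<\infty$, all iterated reflections exist and the Cartan graph is finite. Whenever they exist and the graph is finite, every nonzero $X_k$ and $Y_k$ is simple, and $\mathcal B(V\oplus W)\cong\bigotimes_\beta\mathcal B(M_\beta)$ as $\mathbb N_0^2$-graded objects. Here $\beta$ runs over the positive roots. The $M_\beta$, placed in degree $\beta$, are the successive entries at which one reflects in an alternating sequence of reflections.

**(CH)** [CH] In a finite irreducible Cartan graph of rank two, the numbers $m$ met along an alternating sequence of reflections are, periodically, the numbers of triangles at the successive vertices of a triangulated polygon.

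**(HV)** [HV3, Theorem 2.1 and §1] An ordinary pair over a non-abelian group, finite or not, has a finite-dimensional Nichols algebra exactly in the following cases, up to order. Either it is as in (a1), or it is given by a row of the table over a non-abelian quotient of the listed group, with $\varepsilon^2\ne1$ in row 5. For the rows of the table the dimension is as listed, and the Hilbert series is a product of nonconstant polynomials in $t^\beta$, one for each positive root $\beta$ of the listed type.

A reflection of a pair is again a pair. Indeed, the new supports generate a normal subgroup containing $\operatorname{supp}V$ and an element of $(\operatorname{supp}V)^m\operatorname{supp}W$.

## 2. Preliminaries

Write $a\triangleright x=axa^{-1}$. An object of $\mathcal C(G,\Phi)$ is a $G$-graded space with operators $a:U_x\to U_{a\triangleright x}$. For $u,u'$ of degrees $x,y$,
$$a(bu)=\Phi_x(a,b)\,(ab)u,\qquad a(u\otimes u')=\Phi^a(x,y)\,au\otimes au',\qquad c(u\otimes u')=xu'\otimes u, \tag{1}$$
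where
$$\Phi_x(a,b)=\frac{\Phi(a,b,x)\Phi(ab\triangleright x,a,b)}{\Phi(a,b\triangleright x,b)},\qquad \Phi^a(x,y)=\frac{\Phi(a,x,y)\Phi(a\triangleright x,a\triangleright y,a)}{\Phi(a\triangleright x,a,y)} .$$
Associators multiply homogeneous tensors by nonzero scalars, and we suppress them.

**The twist.** The map $\theta(u)=xu$, for $u\in U_x$, is the standard ribbon twist:
$$\theta_{U\otimes U'}=c^2(\theta_U\otimes\theta_{U'}),\qquad \theta_{U^*}=\theta_U\quad\text{for simple }U. \tag{2}$$
(The first formula is the cocycle identity at $(xy\triangleright x,\,x\triangleright y,\,x,\,y)$.) For simple $U$, the braiding on $U_x\otimes U_x$ is $\theta_U$ times the flip. If $x$ has order $N$, then (1) gives
$$\theta^N=\prod_{j=1}^{N-1}\Phi(x,x^j,x)\quad\text{on }U_x. \tag{3}$$
The right side is the usual isomorphism from $H^3(\langle x\rangle,\mathbb C^\times)$ to the group of $N$-th roots of unity.

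**Gauge.** Cohomologous cocycles give equivalent braided categories. The equivalence, called a *change of gauge*, is the identity on graded spaces. It preserves twists, and it conjugates braid operators by scalars depending only on multidegrees.

**Lifts.** Let $\pi:\Gamma\to G$ be an epimorphism. The objects of $\mathcal C(\Gamma,\pi^*\Phi)$ on which $\ker\pi$ acts trivially are closed under tensor products, duals and subobjects. Regrading them by $\pi$ is an exact braided tensor functor $\pi_*$, which is the identity on vector spaces. It therefore commutes with Nichols algebras, adjoint objects and reflections. An object is simple if its image is.

If a conjugacy class of $\Gamma$ maps bijectively onto $\operatorname{supp}U$, then $U=\pi_*\tilde U$ for a unique such $\tilde U$ supported on that class. We call $\tilde U$ a *lift*.

**Adjoint objects.** Realize $\mathcal B(V\oplus W)$ inside the quantum shuffle algebra, and let $c_j$ braid the tensor factors $j,j+1$. In the braided commutator of $W$ with $W^{\otimes k}\otimes V$, the two terms ending in $W$ cancel. Hence, as in [HS2], $Y_{k+1}=\varphi_{k+1}(W\otimes Y_k)$, where
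$$\varphi_{k+1}=\sum_{j=1}^{k+1}\bigl(c_{j-1}\cdots c_1\;-\;c_j\cdots c_{k+1}\,c_{k+1}\cdots c_1\bigr). \tag{4}$$
Thus $\varphi_1=1-c^2$. On $W\otimes W\otimes V$ put $\tau=c_2^2$. By (4) and (2),
$$\varphi_2=(1+c_1)(1-\tau c_1),\qquad Z:=(c_1\tau)^2=(\tau c_1)^2=\frac{\theta}{\theta_W^2\theta_V}. \tag{5}$$

Call the positive terms of (4) *forward* and the negative ones *backward*. Apply a term with index $j$ to a tensor whose first factor has degree $p$. The resulting multidegree $(r_1,\dots,r_{k+2})$ satisfies
$$r_j=p\quad\text{(forward)},\qquad r_j=(r_{j+1}\cdots r_{k+2})\triangleright p\quad\text{(backward)}. \tag{6}$$

A *word* of $Y_k$ is a multidegree in which some vector of $Y_k$ has a nonzero component. The product of its letters lies in $\operatorname{supp}Y_k$. Words of $X_k$ are defined symmetrically.

**Lemma 2** (insertion; [HV1, Proposition 5.5]). *Let $(p_1,\dots,p_{k+1})$ be a word of $Y_k$, and let $p\in\operatorname{supp}W\setminus\{p_1,\dots,p_k\}$. Suppose that $p_i$ is the last letter not commuting with $p$, and that $p_j\ne(p_{j+1}\cdots p_{k+1})\triangleright p$ for all $j<i$. Then*
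$$r=(p\triangleright p_1,\dots,p\triangleright p_{i-1},\,p,\,p_i,\dots,p_{k+1})$$
*is a word of $Y_{k+1}$.*

*Proof.* By (6), the only forward term that can produce $r$ has $j=i$. It maps the component $(p,p_1,\dots,p_{k+1})$ isomorphically onto the component $r$. A backward term would require $p_{j-1}=p$ if $j>i$, or $p=p_i\triangleright p$ if $j=i$, or $p_j=(p_{j+1}\cdots p_{k+1})\triangleright p$ if $j<i$. All three are excluded. ∎

## 3. The supports

Put $\mathcal X=\operatorname{supp}V$ and $\mathcal Y=\operatorname{supp}W$. Groups act on these classes by conjugation.

**Lemma 3.** *If a pair has $X_2=0$, the elements of $\mathcal X$ commute. If also $|\mathcal X|>1$, every $y\in\mathcal Y$ acts on $\mathcal X$ as a transposition.*

*Proof.* Let $(x,y)$ be a word of $X_1$. By Lemma 2, every element of $\mathcal X\setminus\{x,y^{-1}\triangleright x\}$ commutes with both $x$ and $y$. So $x$ moves at most one point of $\mathcal X$, hence none. The first claim follows by conjugation.

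If $|\mathcal X|>1$, some $y\in\mathcal Y$ moves some $x$. Then $(x,y)$ is a word, so $y$ moves exactly two points. ∎

Call a pair *good* if $X_2=Y_4=0$ and, in case $Y_3\ne0$, also $(\operatorname{ad}Y_3)^2(W^*)=0$. In that case $(Y_3,W^*)$ is good too, by (R1). Lemma 3 gives:
$$\text{for a good pair, the elements of }\operatorname{supp}Y_3\text{ commute.} \tag{7}$$

Call a pair *dihedral of order $n$* if an epimorphism $\Gamma_n\to G$ maps $\{h,h'\}$ and $\langle\varepsilon\rangle g$ bijectively onto $\mathcal X$ and $\mathcal Y$.

Call it *tetrahedral* if $|\mathcal X|=1$, $|\mathcal Y|=4$, and each $y\in\mathcal Y$ acts on $\mathcal Y$ as a 3-cycle. Then $\mathcal Y$ is equivariantly identified with a class of 3-cycles in the alternating group $A_4$, so $(yy')\triangleright y=y'$ for $y,y'\in\mathcal Y$. The elements $y^3$ are central and conjugate, hence equal. So a tetrahedral pair determines an epimorphism $T\to G$.

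**Proposition 4.** *Let $G$ be finite and non-abelian, and let $\dim\mathcal B(V\oplus W)<\infty$. Up to order, some iterated reflection of $(V,W)$ is good and dihedral of order 2, or dihedral of order 3 or 4, or good and tetrahedral.*

*Proof.* The sequence in (CH) contains $(1,1)$, $(1,2)$, $(2,1)$ or $(1,3,1)$; compare [C]. This is clear for a triangle. Otherwise, take an ear at the end of a longest path in the dual tree of the triangulation. The adjacent triangle has either a boundary side or a second ear attached, which gives the claim.

Two consecutive terms of the sequence are the two numbers $m$ of a single pair. So we may assume that $(V,W)$ is good. We will use that a transitive permutation group generated by transpositions is the full symmetric group.

*Case $|\mathcal X|\ge3$.* By Lemma 3, $G$ acts on $\mathcal X$ as the full symmetric group. Fix distinct $a_1,a_2,a_3\in\mathcal X$, and let $\mathcal Y_{ij}\ne\emptyset$ consist of the $y\in\mathcal Y$ acting as $(a_i\,a_j)$. Conjugation by $a_i$ preserves $\mathcal Y_{ij}$ and has no fixed point there, so $|\mathcal Y_{ij}|\ge2$.

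For $y\in\mathcal Y_{12}$ and $y'\in\mathcal Y_{23}$, Lemma 2 gives the word $(y',y,a_1)$. Its hypotheses exclude at most one element of $\mathcal Y_{13}$ from being inserted next. So some element of $\operatorname{supp}Y_3$ acts as an odd permutation of $a_1,a_2,a_3$, that is, as a transposition. Its conjugates do not all commute, contradicting (7).

*Case $\mathcal X=\{h,h'\}$.* Let $\varepsilon=hh'^{-1}$ have order $n\ge2$. Every $y\in\mathcal Y$ swaps $h$ and $h'$, so
$$y\triangleright\varepsilon=\varepsilon^{-1},\qquad h\triangleright y=\varepsilon y. \tag{8}$$
Thus $\mathcal Y$ is a union of cosets of the normal subgroup $\langle\varepsilon\rangle$. No element of $\mathcal Y$ commutes with an element of $\mathcal X$, so Lemma 2 extends any word of $Y_k$ when $|\mathcal Y|>2k$. Hence $|\mathcal Y|\le6$, and $Y_3\ne0$ if $|\mathcal Y|\ge5$.

In $G/\langle\varepsilon\rangle$ the image of $h$ is central. So the image $\bar{\mathcal Y}$ of $\mathcal Y$, which has at most three elements, is a conjugacy class of the group it generates. This rules out $|\bar{\mathcal Y}|=2$.

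If $|\bar{\mathcal Y}|=3$, then $|\mathcal Y|=6$ and $Y_3\ne0$. The elements of $\mathcal Y$, and therefore those of $\operatorname{supp}Y_3$, act on $\bar{\mathcal Y}$ as transpositions. This contradicts (7).

So $\mathcal Y$ is a single coset, and the pair is dihedral of order $n$. Any $u\in\operatorname{supp}Y_3$ swaps $h$ and $h'$, so it satisfies (8). It commutes with $h\triangleright u=\varepsilon u$ only if $n=2$. Thus $Y_3=0$ when $n\ge3$, and $n\le4$.

*Case $\mathcal X=\{z\}$.* If $|\operatorname{supp}Y_3|>1$, the previous cases apply to $(Y_3,W^*)$. So assume $|\operatorname{supp}Y_3|\le1$.

Join two elements of $\mathcal Y$ if they do not commute, and let $N(y)$ be the set of neighbours of $y$. Each component is stable under $\langle\mathcal Y\rangle$, which is transitive. So the graph is connected. It is regular of degree $r\ge2$, because $G$ is non-abelian and $y$ moves exactly the points of $N(y)$.

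For adjacent $p,y$, the triple $(p,y,z)$ is a word. Lemma 2 inserts every $q\in N(p)\cup N(y)$ other than $p$, $y$ and $y^{-1}\triangleright p$, giving $qpyz\in\operatorname{supp}Y_3$. There is at most one such $q$, so $|N(p)\cup N(y)|\le4$. This union contains $\{y\}\cup N(y)$, so $r\le3$.

If $r=3$, then $\{y\}\cup N(y)=\{p\}\cup N(p)$ for all adjacent $p,y$. Hence $|\mathcal Y|=4$ and the pair is tetrahedral.

If $r=2$, then $\mathcal Y$ acts on itself by transpositions, and all $\binom{|\mathcal Y|}2$ of them occur. Hence $|\mathcal Y|=3$. A degree of $Y_3$ would be central and would act as an odd permutation, so $Y_3=0$. The support of $Y_2$ is $\{pyz,ypz\}$, and each element of $\mathcal Y^{-1}$ swaps these two elements. By (8), the reflection $(Y_2,W^*)$ is dihedral of order 3. ∎

## 4. Detecting the cocycle

Call an object *thin* if its support is one conjugacy class and its homogeneous components are lines. Thin objects are simple. In a homogeneous basis, a thin object is a function $\alpha$ with $au_x=\alpha(a,x)u_{a\triangleright x}$, subject to
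$$\alpha(a,b\triangleright x)\,\alpha(b,x)=\Phi_x(a,b)\,\alpha(ab,x).$$

This equation is multiplicative in $(\alpha,\Phi)$. So thin objects $U,U'$ on the same class, for cocycles $\Phi,\Phi'$, have a pointwise product $U\odot U'$, which is thin for $\Phi\Phi'$. Thin objects can likewise be divided, and pulled back along epimorphisms.

Twists are values of $\alpha$. The scalar by which a power of $c$ acts on a line $U_x\otimes U'_y$ that it preserves is a product of such values. Both are therefore multiplicative for $\odot$.

We use the identification $H^3(\Gamma,\mathbb C^\times)=\operatorname{Hom}(H_3(\Gamma,\mathbb Z),\mathbb C^\times)$.

**Proposition 5.** *Let $n\in\{2,3,4\}$, and let $\Phi$ be a normalized 3-cocycle on $\Gamma_n$.*

1. *The group $H^3(\Gamma_n,\mathbb C^\times)$ is cyclic of order $N=n\gcd(n,2)$, and it restricts onto $H^3(\langle\varepsilon\rangle,\mathbb C^\times)$.*
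2. *Simple objects of noncentral degree are thin. Those of central degree have dimension at most 2.*
3. *Let $W$ be simple with support $\langle\varepsilon\rangle g$, and write $c^n=I(W)\,\theta_W^n$ on $W_{\varepsilon g}\otimes W_g$. Then $I(W)$ has the same order as $[\Phi]$.*

*Proof.* *An upper bound.* We have $\Gamma_n=A\rtimes\langle g\rangle$ with $A=\langle h,h'\rangle\cong\mathbb Z/n\times\mathbb Z$. Here $H_3(A)=\mathbb Z/n$. Also $H_2(A)=\mathbb Z/n$ is generated by $h\wedge h'$, on which $g$ acts by $-1$. The Wang sequence $H_3(A)\to H_3(\Gamma_n)\to H_2(A)^g$ gives $|H_3(\Gamma_n)|\le N$.

*Ordinary objects.* Let $W$ be ordinary and thin on $\langle\varepsilon\rangle g$. Take $0\ne w\in W_g$ and put $w_j=h^jw$. Let the central element $hh'$ act by $s$. The element $h^n$ is central with square $(hh')^n$. Hence
$$c(w_{j+1}\otimes w_j)=\theta_Ws^{-1}\,w_{j+2}\otimes w_{j+1},\qquad w_{j+n+1}\otimes w_{j+n}=s^n\,w_{j+1}\otimes w_j. \tag{9}$$
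So $I(W)=1$.

*A generator.* Map $\Gamma_n$ onto the dihedral group $D$ of order $4n$, sending $g$ to a reflection and $h$ to a rotation of order $2n$. Let $\kappa$ represent the second Chern class of the complexified plane representation, in $H^4(D,\mathbb Z)=H^3(D,\mathbb C^\times)$. On $\langle\varepsilon\rangle$ this representation is $\chi\oplus\chi^{-1}$ with $\chi$ faithful. So $\kappa$ restricts to minus the square of the first Chern class of $\chi$, which is a generator.

Choose a simple $W_0\in\mathcal C(D,\kappa)$ on the class of $g$. It is thin, because $g$ acts on $(W_0)_g$ by a scalar and the centralizer is cyclic modulo $\langle g\rangle$. Put $I_0=I(W_0)$.

By (3), $\theta_{W_0}^4=1$. Now apply (2) and (3) to $W_0\otimes W_0$ in degree $\varepsilon$. They show that $(\theta_{W_0}^2c^2)^n=I_0^2$ is a primitive $n$-th root of unity. So $I_0$ has order at least $N$.

Pull $\kappa$ and $W_0$ back to $\Gamma_n$. A thin $W$ on $\langle\varepsilon\rangle g$ for $\kappa^k$ is $W_0^{\odot k}\odot W_1$ with $W_1$ ordinary, so $I(W)=I_0^k$. In particular, $I_0^k=1$ if $\kappa^k$ is a coboundary. With the upper bound, this shows that $[\kappa]$ and $I_0$ both have order $N$. This proves part 1, and part 3 for thin $W$.

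*Dimensions.* We may now take $\Phi=\kappa^k$. On an abelian subgroup of the centralizer of $x$, the commutator $\Phi_x(a,b)/\Phi_x(b,a)$ is an alternating bicharacter. It depends only on the images of $a,b$ in $D$, and it is trivial for $a=x$.

The abelian subgroup $A_0=\langle h,h',g^2\rangle$ has index 2 and cyclic image in $D$. The centralizer of a noncentral $x$ is either $A_0$, or is generated by $x$ and the centre, which lies in $A_0$. In both cases it acts on $U_x$ by commuting operators, so a simple $U$ is thin. If $x$ is central, $A_0$ has an eigenvector $u$, and $u,gu$ span $U$. ∎

We turn to $T$. Its quotient by the central subgroup $\langle z,x_1^3\rangle$ has the standard presentation of the binary tetrahedral group $H=SL_2(3)\subset SU(2)$. This central subgroup embeds in $T^{\rm ab}=\mathbb Z^2$. Therefore
$$[T,T]=Q_8,\qquad T=(Q_8\rtimes\langle t\rangle)\times\langle z\rangle,\qquad t=x_1.$$
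Label $Q_8$ so that conjugation by $t$ maps $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$. After a cyclic relabelling, the class of $t$ consists of
$$x_1=t,\quad x_2=-\mathbf kt,\quad x_3=-\mathbf jt,\quad x_4=-\mathbf it,\qquad\text{and}\qquad x_2x_3=-t^2 .$$
In particular, tetrahedral pairs lift to $T$.

Recall that a finite subgroup $K\subset SU(2)$ has $H^2(K,\mathbb C^\times)=0$. Moreover $H^3(K,\mathbb C^\times)$ is cyclic of order $|K|$, generated by the second Chern class of the natural representation. So restriction to subgroups is surjective in degree 3.

**Proposition 6.** *Let $\Phi$ be a normalized 3-cocycle on $T$, and let $W$ be simple with support $\{x_1,\dots,x_4\}$.*

1. *Restriction $H^3(T,\mathbb C^\times)\to H^3(Q_8,\mathbb C^\times)$ is bijective, and $W$ is thin.*
2. *Suppose $c^3=\theta_W^3$ on $W_y\otimes W_{y'}$ for $y\ne y'$. Suppose also that $W^{\otimes3}\otimes V$ has a one-dimensional subobject for some one-dimensional $V$. Then $\Phi$ is a coboundary.*

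*Proof.* We have $H_2(Q_8)=0$ and $H_1(Q_8)^t=0$. By the Wang sequence, $Q_8\rtimes\langle t\rangle$ has $H_2=0$ and $|H_3|\le8$. The Künneth formula then gives $|H_3(T)|\le8$.

Let $\kappa$ represent a class of order 8 on $H$. It restricts to a generator on $Q_8$, which proves the first claim. We may take $\Phi$ to be the pullback of $\kappa^k$, with $0\le k<8$. The centralizer $\langle t,-1,z\rangle$ of $t$ is abelian and has cyclic image in $H$. So $W$ is thin, as in Proposition 5.

For a thin object on this class, write $c^3=I\theta^3$ on the lines with $y\ne y'$. These lines form a single $T$-orbit, so $I$ is well defined.

Suppose $W_1$ is ordinary, and $-1\in Q_8$ acts on it by $\eta=\pm1$. With $w$ of degree $t$ and $w_u=uw$, three successive braidings give
$$w_1\otimes w_{\mathbf k}\mapsto\theta\,w_{\mathbf i}\otimes w_1\mapsto\theta^2\,w_{-\mathbf k}\otimes w_{\mathbf i}\mapsto\theta^3\,w_1\otimes w_{-\mathbf k}. \tag{10}$$
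Thus $I(W_1)=\eta$.

Next choose a simple $W_0\in\mathcal C(H,\kappa)$ on the class of $t$. It is thin, since the centralizer is cyclic. Apply (3) to the elements $t$ and $-t^2$ of $H$, of orders 3 and 6. We get $\theta_{W_0}^3=1$, and $(\theta_{W_0}^2c^2)^6=-1$ in degree $-t^2$. Hence $I(W_0)^4=-1$.

Write $W=W_0^{\odot k}\odot W_1$ with $W_1$ ordinary. The first hypothesis says that $I(W_0)^k\eta=1$. So either $k=0$, or $k=4$ and $\eta=-1$.

Suppose $k=4$. Since $H^2(H,\mathbb C^\times)=0$, there is a one-dimensional object of degree $-1$ in $\mathcal C(H,\kappa)$. Let $E_0$ be its tensor cube. Then $E_0\otimes E_0$ is the cube of a character of $H$, so it is trivial. Hence $c^2=\pm1$ on $E_0\otimes U_0$ for every simple $U_0$.

Let $E$ be the pullback of $E_0^{\odot4}$ to the degree $-1\in T$. If $U=U_0^{\odot4}\odot U_1$ is thin with $U_1$ ordinary, then $c^2$ acts on $E\otimes U$ by the scalar by which $-1$ acts on $U_1$. For $U=W$ this scalar is $\eta$. Every one-dimensional $U$ also has this form, with $U_0$ the unit object or $E_0$. For it the scalar is $1$, because $-1\in[T,T]$.

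So $c^2=\eta^3$ on $E\otimes(W^{\otimes3}\otimes V)$. Restricting to the one-dimensional subobject gives $\eta=1$, a contradiction. ∎

## 5. Dihedral pairs

Let $(V,W)$ be dihedral of order $n\in\{2,3,4\}$. We identify it with its lift to $\Gamma_n$. Both objects are thin, by Proposition 5.

### 5.1. The first two adjoint objects

The degrees of $W\otimes V$ form one conjugacy class. Each homogeneous component consists of two lines, which $c^2$ interchanges. So $c^4$ is a scalar $\Delta$, and $c^2$ has eigenvalues $\pm\sqrt\Delta$ on each component. If $\Delta\ne1$, then $Y_1=W\otimes V$ has two different twists. Therefore
$$Y_1\text{ is simple}\iff c^4=\mathrm{id},\qquad\text{and then }Y_1\text{ is thin with }\theta_{Y_1}=-\theta_V\theta_W. \tag{11}$$

Assume $c^4=\mathrm{id}$, so that $\tau^2=1$. Put $c_1'=\tau c_1\tau$. By (5), $c_1c_1'=c_1'c_1=Z$, and $Y_2$ is the image of
$$\varphi_2(1-\tau)=(1+c_1)(1+c_1')(1-\tau). \tag{12}$$

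Let $d_j=\varepsilon^jg^2h$. The component of $W\otimes W\otimes V$ of degree $d_j$ is $L_j\oplus\tau L_j$, where
$$L_j=(W\otimes W)_{\varepsilon^jg^2}\otimes V_h,\qquad \tau L_j=(W\otimes W)_{\varepsilon^{j+1}g^2}\otimes V_{h'} .$$
The operators $c_1,c_1'$ preserve $L_j$, and $(1+c_1)(1+c_1')$ commutes with $\tau$. So $1-\tau$ gives a $Z$-equivariant isomorphism
$$(1+c_1)(1+c_1')L_j\;\cong\;(Y_2)_{d_j}. \tag{13}$$

On $L_j$, the operators $c_1$ and $c_1'$ are conjugate to the braiding of $W\otimes W$ in degrees $\varepsilon^jg^2$ and $\varepsilon^{j+1}g^2$, respectively. Let $r_j$ be the dimension of $\ker(1+c)$ on $(W\otimes W)_{\varepsilon^jg^2}$. Then
$$\dim(Y_2)_{d_j}\ge n-r_j-r_{j+1}. \tag{14}$$
The braiding permutes the $n$ lines $W_{\varepsilon^{a+j}g}\otimes W_{\varepsilon^ag}$ by $a\mapsto a+j$, so $r_j\le\gcd(j,n)$. Conjugation by $g$ gives $r_j=r_{-j}$.

### 5.2. Orders 3 and 4

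**Proposition 7.** *If $n\in\{3,4\}$ and $\dim\mathcal B(V\oplus W)<\infty$, then $\pi^*\Phi$ is a coboundary.*

*Proof.* By (R2) and (11), $c^4=\mathrm{id}$. Since $r_1\le1$ and $r_2\le n-2$, inequality (14) gives $(Y_2)_{d_1}\ne0$. So $Y_2$ is simple, and its support is the class $\{d_1,d_{-2}\}$.

This class does not contain $d_0$. By (14), $r_0>0$, which means that $\theta_W=-1$.

Suppose $r_1=0$. For $n=3$, (14) gives $\dim(Y_2)_{d_1}\ge3$. For $n=4$ it gives $\dim(Y_2)_{d_1}\ge2$, and $d_1$ is not central. Both contradict Proposition 5(2).

So $c$ has the eigenvalue $-1$ in degree $\varepsilon g^2$. There $c^n=(-1)^n=\theta_W^n$, that is, $I(W)=1$. Now apply Proposition 5(3). ∎

### 5.3. Order 2

Let $n=2$, and let $d$ be the order of $[\pi^*\Phi]$. Interchanging or reflecting the entries replaces $(h,g)$ by $(g,h)$, $(h^{-1},h^mg)$ or $(g^mh,g^{-1})$. These substitutions are automorphisms of $\Gamma_2$, so they give dihedral pairs of order 2 with the same $d$. By Proposition 5, every entry $U$ of such a pair is thin, and
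$$\theta_U^2/Q_U\ \text{ has order }d\in\{1,2,4\}. \tag{15}$$

Put $\lambda=\theta_W$ and $(k)_\lambda^!=\prod_{j=1}^k(1+\lambda+\dots+\lambda^{j-1})$.

**Lemma 8.** *Assume $c^4=\mathrm{id}$.*

1. *$Y_2=0$ if and only if $\lambda=-1$. If $Y_2$ is simple, then $Q_W=1$ and $\theta_{Y_2}=\lambda^3\theta_V$.*
2. *If $Q_W=1$, then $Y_k$ is thin when $(k)^!_\lambda\ne0$, and is zero otherwise.*

*Proof.* (1) The degrees $d_0,d_1$ are conjugate, so it suffices to use (13) for $j=0$. On $L_0$ we have $c_1=\lambda$, while $c_1'$ has eigenvalues $\pm\sqrt{Q_W}$. So $Y_2=0$ exactly when $\lambda=-1$.

Let $\lambda\ne-1$. If $Q_W\ne1$, then $Z$ has two eigenvalues on $Y_2$, so $Y_2$ is not simple. If $Q_W=1$, then $Z=\lambda$ on $Y_2$, and (5) gives the twist.

(2) Let $w,w'$ be a homogeneous basis of $W$, with $w$ of degree $g$. Since $Q_W=1$, the products $ww'$ and $w'w$ are proportional in $\mathcal B(W)$. Since $Y_1$ is thin, $(\operatorname{ad}w)V=Y_1=(\operatorname{ad}w')V$. By induction, $Y_k=(\operatorname{ad}w)^kV$. So $Y_k$ is thin or zero.

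If $(k)^!_\lambda=0$, then $w^k=0$ and $Y_k=0$. Otherwise take $0\ne v\in V_h$. By (6), no backward term produces a multidegree $(g,\dots,g,h)$. So the component of $(\operatorname{ad}w)^kv$ in that multidegree is $(k)^!_\lambda\,w^{\otimes k}\otimes v\ne0$. ∎

**Proposition 9.** *A good dihedral pair of order 2 with finite-dimensional Nichols algebra satisfies (a). Each of the cases (a1) and (a2) is preserved by reflections, and has the Cartan graph and dimension stated in Theorem 1.*

*Proof.* For the first claim, (11) gives $c^4=\mathrm{id}$. Since $X_2=0$, Lemma 8(1) with $V,W$ interchanged gives $\theta_V=-1$.

If $\lambda\ne-1$, then $Y_2$ is simple, so $Q_W=1$ and $\lambda^2=\Theta$. By (15), $\lambda^8=1$. Since $Y_4=0$, we also have $(4)^!_\lambda=0$. Hence $\lambda$ has order 4, which is (a2).

Now assume (a). By Lemma 8, $X_2=0$, and the last nonzero $Y_k$ is $Y_1$ in (a1) and $Y_3$ in (a2). All nonzero adjoint objects are thin. By (R1) and (11), both reflections again have $c^4=\mathrm{id}$. The condition $\Theta=-1$ means $d=2$, so it is preserved.

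It remains to compare twists. Reflecting at an entry of twist $-1$ preserves both twists, by (11). In (a2), the reflection $(Y_3,W^*)$ has first adjoint object $Y_2$. So $-\lambda\theta_{Y_3}=\theta_{Y_2}=-\lambda^3$, and $\theta_{Y_3}=-1$. Thus both cases are preserved, and the Cartan graph is standard of type $A_2$ or $G_2$, respectively.

An entry $U$ of any of these pairs has two commuting degrees. Regrade it by $\mathbb Z^2$, acting through those two elements. Since $H^3(\mathbb Z^2,\mathbb C^\times)=0$, a change of gauge gives an ordinary diagonal braiding with $q_{11}=q_{22}=\theta_U$ and $q_{12}q_{21}=Q_U$. There are two possibilities.

- If $\theta_U=-1$, then $Q_U$ has order $d$. The PBW generators have heights $2,2,d$, so $\dim\mathcal B(U)=4d$.
- If $\theta_U^2=-1$, then $Q_U=1$. We get a quantum linear space of dimension 16.

By (R2), the total dimension is $(4d)^3$ in (a1), and $8^3\,16^3=2^{21}$ in (a2). ∎

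## 6. Tetrahedral pairs

**Proposition 10.** *Let $G$ be finite. If $(V,W)$ is good and tetrahedral, and $\dim\mathcal B(V\oplus W)<\infty$, then the pullback of $\Phi$ to $T$ is a coboundary.*

*Proof.* By Proposition 6(1), $W$ is thin. We verify the hypotheses of Proposition 6(2).

*Step 1: $\theta_W=-1$.* This step does not use goodness. By Lemma 2, $(x_2,x_3,z)$ is a word. We can insert $x_1$, because $x_3^{-1}\triangleright x_2=x_4$. So $Y_3\ne0$, and its support is the central element $x_1x_2x_3z=-t^3z$.

The element $x_2^2x_3z=\mathbf kt^3z$ is not central, so $(x_2,x_2,x_3,z)$ is not a word. Apply $\varphi_3$ to $W_{x_2}\otimes Y_2$. By (6), only the first two forward terms contribute to this multidegree. Together they act on it as $1+\theta_W$. Hence $\theta_W=-1$.

*Step 2: $\dim V=\dim Y_3=1$.* The reflection $(V^*,X_1)$ is tetrahedral, so $\theta_{X_1}=-1$ by Step 1. By (2), $c^2$ acts on $X_1$ by $\mu=\theta_V^{-1}$.

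Fix $y\in\mathcal Y$ and $0\ne w\in W_y$. On $V\otimes w\cong V$, the map $c^2$ is an operator $B$ proportional to the action of $y$. It is diagonalizable, since $G$ is finite, and its eigenvalues lie in $\{1,\mu\}$.

Suppose $B$ is not scalar, and let $u_0,u$ be eigenvectors for $1,\mu$. The vector $\xi=u_0\otimes u\otimes w$ lies in $V\otimes X_1$, and $\tau c_1\xi=c_1\xi$. Since $X_2=0$, formula (5), with $V,W$ interchanged, gives
$$0=(1+c_1)(1-c_1)\xi=(1-\theta_V^2)\xi .$$
So $\mu^2=1$. Thus $B^2$ is scalar in every case.

In $PGL(V)$ we now have $x_1^2=x_2^2=z=1$ and $x_1^3=x_2^3$. So the image of $G$ is cyclic, and $\dim V=1$. The pair $(Y_3,W^*)$ is also good and tetrahedral, so $\dim Y_3=1$.

*Step 3: $c^3=-1$.* Now $\tau$ is the scalar $\mu\ne1$ on $W\otimes W\otimes V$. By (5), $Y_2$ is the image of $(1+c_1)(1-\mu c_1)$, and $Z=\mu^2c_1^2$.

For $y\ne y'$, the line $W_y\otimes W_{y'}\otimes V$ lies in a cycle of three lines under $c_1$. On their span, $c_1$ has three eigenvalues with distinct squares. Since $Z$ is scalar on $Y_2$, at least two of them lie in $\{-1,\mu^{-1}\}$. So $-1$ is an eigenvalue, and $c^3=-1=\theta_W^3$ on $W_y\otimes W_{y'}$.

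Proposition 6(2) now applies, with the subobject $Y_3\subset W^{\otimes3}\otimes V$. ∎

## 7. Proof of Theorem 1

*Sufficiency.* Case (a) is Proposition 9. In case (b), lifting and changing gauge preserve Hilbert series, so (HV) gives the dimension. By (R2), the Hilbert series determines the positive roots, so they are those of $B_2$ or $G_2$. The roots at an object determine its Cartan matrix, and these root systems are invariant under their simple reflections. So the Cartan graph is standard.

*Necessity.* Let $P$ be the pair given by Proposition 4. Up to order, $(V,W)$ is an iterated reflection of $P$. If $P$ is dihedral of order 2, Proposition 9 gives (a).

Otherwise, lift $P$ along $\pi:\Gamma\to G$, where $\Gamma$ is $\Gamma_3$, $\Gamma_4$ or $T$. By Propositions 7 and 10, $\pi^*\Phi$ is a coboundary. Applying the same reflections to the lift gives a pair over $\Gamma$ whose image under $\pi_*$ is $(V,W)$. After a change of gauge it is ordinary, so (HV) describes it by means of an epimorphism $\Gamma'\to\Gamma$, with $\Gamma'\in\{\Gamma_2,\Gamma_3,\Gamma_4,T\}$.

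In these four cases of (HV), the commutator subgroup of the quotient is $\mathbb Z/2$, $\mathbb Z/3$, $\mathbb Z/4$ and noncyclic, respectively. Hence $\Gamma'=\Gamma$. The epimorphism is then an automorphism, since polycyclic groups are Hopfian. So, after renaming generators, the pair is in the table.

Finally, $\pi$ is injective on each support. For $\Gamma_n$, this holds because $\pi$ is injective on the commutator subgroup $\langle\varepsilon\rangle$. For $T$, it holds because $\ker\pi$ is central and the $x_i$ are distinct modulo the centre. So the pair is a lift of $(V,W)$, and (b) holds. ∎

## 8. Agreement with Li's coordinates

The proof of Theorem 1 is complete. This section translates it into the parameters of [L], whose notation we now use. His $\rho(x)$ for $M(x,\rho)$ is our twist. Let $v,w$ be nonzero vectors of the inducing representations.

**The group $\Gamma_2$.** Here $V=M(g,\rho)$ and $W=M(h,\sigma)$, so the order is opposite to ours. The scalars $\zeta,\lambda,\mu$ are the values of $\rho$ at $\varepsilon,g,h^2$, and $\zeta',\lambda',\mu'$ are those of $\sigma$ at $\varepsilon,h,g^2$. Applying $c$ four times to $v\otimes w$ gives Li's parameter
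$$\Delta=\frac{\zeta\zeta'\mu\mu'\,\Phi_h(\varepsilon g,g)\Phi_g(h,h)}{\Phi_g(h,\varepsilon)\Phi_h(\varepsilon,g^2)} .$$

Assume $\Delta=1$. We check that his $\Theta_\Phi(g,h)$ equals $\lambda^2/Q_V$. The line $(X_1)_{gh}$ is spanned by $x=v\otimes w-a\,hv\otimes gw$, for some $a\neq0$. By (1),
$$h(hv\otimes gw)=A\,v\otimes gw,\qquad g(hv\otimes gw)=\lambda B\,hv\otimes w,\qquad h(hv\otimes w)=D\,v\otimes w,$$
where
$$A=\frac{\mu\lambda'\zeta'\,\Phi^h(\varepsilon g,\varepsilon h)\Phi_g(h,h)\Phi_h(h,g)}{\Phi_h(\varepsilon,h)\Phi_h(g,\varepsilon h)},\qquad B=\frac{\zeta\mu'\,\Phi^g(\varepsilon g,\varepsilon h)\Phi_g(g,h)\Phi_h(g,g)}{\Phi_g(\varepsilon,g)\Phi_g(h,\varepsilon g)},$$
and $D=\mu\lambda'\,\Phi^h(\varepsilon g,h)\Phi_g(h,h)$.

Since $X_1$ is thin, comparing one coefficient in each case gives
$$hx=-\frac{aA}{\lambda\Phi^g(g,h)}\,gx,\qquad h(gx)=-a\lambda BD\,x .$$
So $e_0=v\otimes x$ and $e_1=hv\otimes gx$ satisfy $he_0=k_0e_1$ and $he_1=k_1e_0$, with
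$$k_0=-\frac{aA\,\Phi^h(g,gh)}{\lambda\Phi^g(g,h)},\qquad k_1=-a\lambda\mu BD\,\Phi^h(\varepsilon g,\varepsilon gh)\Phi_g(h,h).$$

The double braiding of $V$ with $X_1$ is $-Z$. It commutes with $h$ and sends $e_0$ to $\lambda\Phi_g(h,g)^{-1}e_1$. Its square is $\lambda^2Q_V$, by the proof of Lemma 8(1). Hence
$$\lambda^2/Q_V=\lambda^2\,\Phi_g(h,g)^2\,k_0/k_1 .$$
Substitute $A,B,D$, and use $\Delta=1$ and $\zeta'^2=\Phi_h(\varepsilon,\varepsilon)$. The result is Li's definition of $\Theta_\Phi(g,h)$, factor by factor.

So his two cases are (a1) and (a2). His $N_V,N_{X_1},N_W$ are the orders of $Q_V,Q_{X_1},Q_W$, which equal $d$ by (15).

**The group $\Gamma_3$.** Here $V=M(g,\rho)$, and Li's $h$ is our $z$. By (3) and Proposition 5(1), his condition $\kappa_\Phi(\varepsilon)=1$ says that $\pi^*\Phi$ is a coboundary. In his families $\mathcal P_3,\mathcal P_4$, the other parameters are twists and the values of $c^2$ or $c^4$ on $V_g\otimes W$. These conditions are gauge invariant, and for $\Phi=1$ they are rows 3 and 4.

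For $\mathcal P_1,\mathcal P_2$, put $E_0=\varepsilon^2v\otimes w$ and $E_1=\varepsilon v\otimes gw$. By (1), his coefficients $a,b_0,b_1$ satisfy $c^2E_0=aE_1$, $gE_0=b_0E_1$ and $gE_1=b_1E_0$. Thus $c^2=(a/b_0)g$ on this plane, and his $\Delta_1=a^2b_1/b_0$ is $c^4$.

If $\Delta_1=1$, his $s=b_0\rho(gz)/a$ is the value of $Z$ on $V_g\otimes(X_1)_{gz}$. In the central degree $g^2z$, the map $Z$ preserves each of the six lines, and the group permutes them transitively. So $Z=s$ in that degree, and $s^3=c_1^3c_1'^3=I(V)^2\theta_V^6$.

Li's conditions give $\theta_V=-1$ and $s^3=1$. Since $I(V)^3=1$, they force $I(V)=1$, so $\pi^*\Phi$ is a coboundary. For $\Phi=1$ and $\rho(g)=-1$, we have $\Delta_1=\rho(z)^2\sigma(\varepsilon g^2)$ and $s=\sigma(\varepsilon)$. This gives rows 1 and 2.

**The group $\Gamma_4$.** Li's conditions are $\theta_V=\theta_W=-1$, $\Delta_4=1$, and $\Theta_{2,j}=1$ for $1\le j\le7$. By (1), $\Delta_4$ is $c^4$. By their definition, the last seven equations say that the image under $\varphi_2$ of one of the four lines of $(W\otimes Y_1)_{d_1}$ is $h$-stable. Since $h$ permutes these lines cyclically, this means $\dim(Y_2)_{d_1}=1$.

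These conditions are gauge invariant. By (14) they force $r_1=1$, hence $I(W)=1$, so $\pi^*\Phi$ is a coboundary.

Now take $\Phi=1$ and $\theta_V=\theta_W=-1$, with $w_j$ and $s=\sigma(hh')$ as in (9). The equation $\Delta_4=1$ reads $\rho(\varepsilon)=\rho(g^2)s$. The element $d_1$ sends $w_j$ to $s^{-1}w_{j+3}$, and $v$ to $-\rho(\varepsilon g^2)v$. So (9) gives
$$Zc_1=-\rho(\varepsilon g^2)s=-\rho(\varepsilon)^2\quad\text{on }L_1 .$$
The operator in (13) is therefore $(1+c_1)(1-\rho(\varepsilon)^2c_1^{-2})$, where $c_1$ has eigenvalues $\pm1,\pm i$. Its rank is 1 if $\rho(\varepsilon)^2=-1$, and 2 if $\rho(\varepsilon)^2=1$. This gives row 5.

**The group $T$.** Li's last condition says that $\pi^*\Phi$ takes the value 1 on the cycle
$$[\mathbf i|\mathbf j|\mathbf k]+[\mathbf j|\mathbf k|\mathbf i]+[\mathbf k|\mathbf i|\mathbf j].$$
Let $a,b:Q_8\to\mathbb Z/2$ be the homomorphisms dual to $\mathbf i,\mathbf j$. The cocycle $(-1)^{a\cup a\cup b}$ takes the value $-1$ on this cycle, so the cycle generates $H_3(Q_8)=\mathbb Z/8$. By Proposition 6(1), the condition says that $\pi^*\Phi$ is a coboundary.

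His other parameters are $\dim V$, the twists, the value $\rho(x_1)\sigma(z)$ of $c^2$, and the value $\varepsilon_\Phi(W)$ of $\theta_Wc^3$ on $W_{x_2}\otimes W_{x_3}$. All are gauge invariant. For $\Phi=1$ and $\theta_W=-1$, formula (10) gives $\varepsilon_\Phi(W)=\eta=\sigma(x_2x_3)$. This gives row 6.

Thus Theorem 1 yields Theorem A of [L] in its original form.
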